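\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\girth}{\operatorname{girth}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A real-valued hierarchy of patterning properties in model theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shelah's properties $\SOP_n$, for integers $n\geq 3$, measure how close a first-order theory comes to defining a partial order with an infinite chain. Two extensions of this scale to real indices have been proposed, but neither is known to give a new property of first-order theories. Day and Mutchnik showed that each $\SOP_n$ is straightly definable, and raised the possibility that definability by patterns is what sets the integer levels apart.

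Our first main result is an explicit hierarchy of straightly definable properties $\SOP^*_r$, for real $r\geq 3$, which agrees with Shelah's at the integers and is strict everywhere. For each $r$ we construct a theory which has $\SOP^*_s$ exactly when $s\leq r$. The non-integer levels differ from all of Mutchnik's properties $\SOP_s$, whose own newness we do not settle.

Our second main result is that $\mathcal{P}(\omega)/\mathrm{fin}$ embeds into the poset definable properties strictly between $\SOP_n$ and $\SOP_{n+1}$, for every $n\geq 3$.
\end{abstract}

\section{Introduction}

Much of the classification of unstable theories is organized around the chain of implications
\[
\SOP\Rightarrow\cdots\Rightarrow\SOP_5\Rightarrow\SOP_4\Rightarrow\SOP_3
\]
from \cite{Sh96}. The property $\SOP_n$ asks for a definable relation with an infinite chain and no $n$-cycle. Its index is the length of a cycle, so it is not clear that anything should lie between two consecutive levels. Whether the chain is complete in this sense is a basic question about the classification.

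There have been two attempts to fill in the gaps. Hanson \cite{Han} defined a real-indexed family using quasimetrics, and showed that in discrete logic it gives back the integer levels. Mutchnik \cite{Mut25} defined properties $\SOP_s$ for real $s$ by replacing the $n$-cycle with a circle of circumference $s$. It is open whether any of these is new, and the known results are collapse theorems. The associated invariant is an integer for hereditary classes with finitely many forbidden weak substructures \cite{Mut25}. For $2<s<3$, the property $\SOP_s$ lies between $\SOP_2$ and $\SOP_3$ \cite{Mut26}, and these coincide by a theorem of Chernikov \cite{Che}.

Day and Mutchnik \cite{DM} connected this question to the general notion of a patterning property. They proved that each $\SOP_n$ is poset definable, hence straightly definable, and asked whether the same holds at non-integer indices. They also put forward the conjecture that it does not, which would give the integers a special status among the approximations of the strict order property.

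We show that the gaps can be filled, and by patterning properties. The straight definition of $\SOP_{n+1}$ has a consistency condition for each pair of columns in an array. We keep all of its inconsistency conditions, but impose the consistency conditions only along the edges of a graph. Allowing the graphs on $N$ vertices of girth at least $(\log N)^{1-\beta}$ gives a property $\SOP^*_{n+\beta}$, which is $\SOP_n$ at $\beta=0$ and $\SOP_{n+1}$ at $\beta=1$. Theorem \ref{real hierarchy} says that the resulting hierarchy is strict at every real number. To our knowledge, no straightly definable property was previously known to lie strictly between $\SOP_n$ and $\SOP_{n+1}$. Theorem \ref{poset theorem} says that even the poset definable properties in this interval contain a copy of $\mathcal{P}(\omega)/\mathrm{fin}$. This is reminiscent of the embedding of the same order into Keisler's order by Malliaris and Shelah \cite{MS}, which also uses sequences of finite graphs.

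Our hierarchy is not Mutchnik's, as Proposition \ref{not circles} shows. So we fall short of deciding whether his non-integer $\SOP_s$ are new or straightly definable. What we establish is the incompleteness of Shelah's hierarchy which their newness would have demonstrated.

The work lies in the separations, which must rule out every formula of a theory. We build generic posets with $n+1$ levels, in which incomparability between the bottom and top levels is a prescribed sparse graph. We then show that in these structures every definable relation without $(n+1)$-cycles has large independent sets, of a size governed by the girth of the prescribed graph (Theorem \ref{independent sets}).

\subsection{Outline}

Section \ref{background} recalls the definitions. Section \ref{hierarchy section} introduces the properties $\SOP^*_r$ and identifies their integer levels. Section \ref{theories section} constructs the separating theories. Section \ref{strictness section} proves the bound on independent sets and deduces strictness. Section \ref{poset section} treats poset definable properties, and Section \ref{questions} lists some open questions.

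\section{Patterning properties}\label{background}

Theories are complete with infinite models, and tuples come from a monster model $\bbM$. Let $\psi(x,y)$ be a formula with $|x|=|y|$. We write $\psi^k(x,y)$ for the formula saying that some $\psi$-walk of exactly $k$ steps leads from $x$ to $y$. A \emph{$k$-cycle} for $\psi$ is a closed walk of $k$ steps, with repetitions allowed. A \emph{chain} is a linearly indexed sequence $(c_i)$ with $\models\psi(c_i,c_j)$ for all $i<j$.

\begin{definition}
For an integer $n\geq 3$, a theory has $\SOP_n$ if some formula has an infinite chain and no $n$-cycle \cite{Sh96}. For a real $s\geq 3$, it has $\SOP_s$ if some formula $\psi$ has an infinite chain, but there is no family $(c_t)_{t\in\mathbb{R}/s\mathbb{Z}}$ with $\models\psi(c_t,c_{t+\delta})$ for all $t$ and all $0<\delta\leq 1$ \cite{Mut25}. The two definitions agree at integers.
\end{definition}

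\begin{definition}[\cite{Sh00,Bai}]
A \emph{straight pattern} consists of a countable index set and two collections of pairs $(X^+,X^-)$ of its subsets, called consistency and inconsistency conditions. A theory \emph{exhibits} the pattern if there are a formula $\varphi(x,y)$ and tuples $b_i$ such that
\[
\{\varphi(x,b_i):i\in X^+\}\cup\{\neg\varphi(x,b_i):i\in X^-\}
\]
is consistent for each pair of the first kind and inconsistent for each pair of the second. A property of theories is \emph{straightly definable} if it is equivalent to exhibiting some fixed pattern.
\end{definition}

\begin{definition}[\cite{GM}]
For a countable poset $\Sigma$, a theory has $\Sigma$-$\SOP$ if there are $\varphi(x,y)$ and $(b_\sigma)_{\sigma\in\Sigma}$ such that $\varphi(\bbM,b_\sigma)\subseteq\varphi(\bbM,b_\tau)$ exactly when $\sigma\leq\tau$. Equivalently, $\Sigma$ embeds into a poset interpretable in $\bbM$. Properties of this form are \emph{poset definable}.
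\end{definition}

Our starting point is the following result.

\begin{fact}[\cite{DM}]\label{DM fact}
Every poset definable property is straightly definable. For $n\geq 3$, $\SOP_n$ is equivalent to $\Sigma_n$-$\SOP$, where $\Sigma_n$ is $n\times\omega$ with $(i,u)<(j,v)$ if and only if $i<j$ and $u<v$.
\end{fact}

\section{The real-valued hierarchy}\label{hierarchy section}

Fix an integer $n\geq 3$. An \emph{ordered graph} is a finite graph $G$ with a linear order on its vertices, considered up to isomorphism. We write $|G|$ for its number of vertices. Forests have infinite girth, and $\log$ is to base $2$. A \emph{monotone path} is an ordered graph whose edges are the pairs of consecutive vertices.

\begin{definition}\label{thinned}
Let $\calG$ be a class of ordered graphs. A theory has $\SOP_{n+1}(\calG)$ if there is a formula $\varphi(x,y)$ such that, for each $G\in\calG$, there are tuples $b_{i,v}$, for $0\leq i\leq n$ and $v\in G$, satisfying the following.
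\begin{enumerate}
\item[(I)] $\{\varphi(x,b_{i,u}),\neg\varphi(x,b_{i+1,v})\}$ is inconsistent whenever $i<n$ and $u<v$.
\item[(C)] $\{\varphi(x,b_{0,v}),\neg\varphi(x,b_{n,u})\}$ is consistent whenever $u<v$ are adjacent in $G$.
\end{enumerate}
\end{definition}

There are countably many parameters in all, so this property is straightly definable. Enlarging $\calG$ makes it stronger. We first restate it in terms of cycles, following the argument of \cite{DM} for Fact \ref{DM fact}.

\begin{lemma}\label{relational form}
A theory has $\SOP_{n+1}(\calG)$ if and only if there are formulas $R(x,y)$ and $S(x,y)$ such that
\begin{enumerate}
\item $S(x,y)\wedge R^n(y,x)$ is inconsistent;
\item for each $G\in\calG$ there are tuples $(a_v)_{v\in G}$ with $\models R(a_u,a_v)$ for all $u<v$, and $\models S(a_u,a_v)$ for all adjacent $u<v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\varphi$, take $a_v=(b_{0,v},\dots,b_{n,v})$ and
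\begin{align*}
R(\bar y,\bar y')&=\bigwedge_{i<n}\forall x\,(\varphi(x,y_i)\to\varphi(x,y'_{i+1})),\\
S(\bar y,\bar y')&=\exists x\,(\varphi(x,y'_0)\wedge\neg\varphi(x,y_n)).
\end{align*}
Then (2) holds. Also $R^n(\bar y',\bar y)$ implies $\forall x\,(\varphi(x,y'_0)\to\varphi(x,y_n))$, which gives (1).

Conversely, code the formulas $R^0,\dots,R^n$ into a single formula $\varphi$, so that $\varphi(x,b_{i,v})$ is equivalent to $R^i(x,a_v)$. Here $R^0$ is equality. Condition (I) holds because a walk to $a_u$ extends by one step to $a_v$. By (1), the tuple $a_v$ realizes the set in (C).
\end{proof}

A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$.

\begin{proposition}\label{endpoints}
Let $\calG$ be a class of ordered graphs.
\begin{enumerate}
\item $\SOP_{n+1}$ implies $\SOP_{n+1}(\calG)$. The converse holds if $\calG$ contains all complete graphs.
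\item If $\calG$ contains all monotone paths, then $\SOP_{n+1}(\calG)$ implies $\SOP_n$.
\item If there is $d$ such that all members of $\calG$ are $d$-degenerate, then $\SOP_n$ implies $\SOP_{n+1}(\calG)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma \ref{relational form} throughout.

(1) A witness to $\SOP_{n+1}$ serves as both $R$ and $S$. Conversely, $R\wedge S$ has no $(n+1)$-cycle, and it has an infinite chain by compactness.

(2) Let $\psi(x,y)$ be $R(x,y)\wedge\exists z\,(S(x,z)\wedge R(z,y))$. The even-numbered vertices of the monotone paths give arbitrarily long chains for $\psi$. An $n$-cycle for $\psi$ would give a closed walk of one $S$-step and $n$ $R$-steps.

(3) Let $\psi$ witness $\SOP_n$. Given $G\in\calG$, take a chain $(c_v)_{v\in G}$. Assign each edge to one of its ends, so that no vertex receives more than $d$ edges. Define
\begin{align*}
L_v&=\{c_v\}\cup\{c_u: u<v,\ uv\text{ is an edge assigned to }v\},\\
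U_v&=\{c_v\}\cup\{c_w: w>v,\ vw\text{ is an edge assigned to }v\}.
\end{align*}
Let $a_v$ consist of two lists of length $d+1$ which enumerate $L_v$ and $U_v$ and share the main entry $c_v$. For a variable $x$ of this shape, write $L(x)$ and $U(x)$ for its lists. Let $R(x,y)$ say that $\psi(s,t)$ holds for all $s\in L(x)$ and $t\in U(y)$. Let $S(x,y)$ say that $U(x)$ meets $L(y)$. These formulas satisfy Lemma \ref{relational form}(2).

Suppose $S(x_0,x_1)\wedge R(x_1,x_2)\wedge\dots\wedge R(x_n,x_0)$ holds. Take $s\in U(x_0)\cap L(x_1)$, and let $m_i$ be the main entry of $x_i$. Then $s,m_2,\dots,m_n$ is an $n$-cycle for $\psi$, a contradiction.
\end{proof}

\begin{definition}\label{star definition}
For $0\leq\beta\leq 1$, let $\calG_\beta$ consist of the ordered forests together with all ordered graphs $G$ such that
\[
\girth(G)\geq(\log|G|)^{1-\beta}.
\]
For $r=n+\beta$, the property $\SOP^*_r$ is $\SOP_{n+1}(\calG_\beta)$.
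\end{definition}

Integers $r\geq 4$ receive two definitions, and they agree. The class $\calG_1$ contains every ordered graph, so $\beta=1$ gives $\SOP_{n+1}$. Now suppose $G\in\calG_0$ has finite girth $g$ and a subgraph of minimum degree $\delta\geq 2$. Counting the vertices in a ball gives
\[
(\delta-1)^{g/4}\leq(\delta-1)^{\lfloor(g-1)/2\rfloor}\leq|G|\leq 2^g.
\]
So the members of $\calG_0$ are $17$-degenerate, and $\beta=0$ gives $\SOP_n$ by Proposition \ref{endpoints}.

\begin{theorem}\label{real hierarchy}
The properties $\SOP^*_r$, for real $r\geq 3$, satisfy the following.
\begin{enumerate}
\item Each $\SOP^*_r$ is straightly definable.
\item For each integer $n\geq 3$, $\SOP^*_n$ is equivalent to $\SOP_n$.
\item If $r<s$, then $\SOP^*_s$ implies $\SOP^*_r$.
\item For each $r$ there is a countable theory which has $\SOP^*_s$ if and only if $s\leq r$.
\end{enumerate}
\end{theorem}

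We have proved (1) and (2), and (3) follows because $\calG_\beta$ increases with $\beta$. The next two sections prove (4).

\section{Generic layered posets}\label{theories section}

Call a class $\calG$ of ordered graphs \emph{sparse} if it contains all monotone paths and has only finitely many members of each finite girth. The class $\calG_\beta$ is sparse for $\beta<1$. In this section we fix a sparse class $\calG$ and construct a theory $T_\calG$.

\subsection{The construction}

A \emph{layered poset} is a strict partial order partitioned into levels $P_0,\dots,P_n$, such that $x<y$ only if $x$ is on a lower level than $y$. The elements of $P_0\cup P_n$ are \emph{outer}, and the others are \emph{inner}. For a layered poset $A$, let $\Gamma(A)$ be the bipartite graph on its outer elements which joins $x\in P_0$ to $y\in P_n$ when $x\not<y$. Graph terminology applied to $A$ refers to $\Gamma(A)$, and paths have no repeated vertices. Note that adding comparabilities from $P_0$ to $P_n$ never violates transitivity.

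For an ordered graph $G$, define a layered poset $\Sigma(G)$ on $\{0,\dots,n\}\times G$ as follows.
\begin{itemize}
\item If $i<j$ and $(i,j)\neq(0,n)$, then $(i,u)<(j,v)$ if and only if $u<v$.
\item We have $(0,v)<(n,u)$ unless $u<v$ and $u,v$ are adjacent in $G$.
\end{itemize}
Let $\Sigma(\calG)$ be the disjoint union of the $\Sigma(G)$ for $G\in\calG$, with each bottom element of one summand placed below each top element of every other. Any theory with $\Sigma(\calG)$-$\SOP$ has $\SOP_{n+1}(\calG)$, by the same formula and parameters.

Let $K_G$ be the outer part of $\Sigma(G)$, and let $K$ be the outer part of $\Sigma(\calG)$. As a graph, $K$ is the disjoint union of the $K_G$. The projection $K_G\to G$ preserves edges and is injective on the neighbors of each vertex. Hence $\girth(K_G)\geq\girth(G)$.

A subset $A$ of a layered poset is \emph{closed} if it contains every path whose ends lie in $A$. A layered poset $B\supseteq K$ is \emph{admissible} if $K$ is closed in $B$ and every cycle of $B$ lies in $K$. This says that contracting $K$ to a point turns $\Gamma(B)$ into a forest.

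Suppose $B$ is admissible, $A\supseteq K$ is closed in $B$, and $x\in B\setminus A$. Then $x$ has at most one neighbor in $A$. Moreover, $A\cup\{x\}$ is closed in each of the following cases:
\begin{enumerate}
\item[(a)] $x$ is inner;
\item[(b)] $x$ has a neighbor in $A$;
\item[(c)] $x$ is outer and no path joins it to $A$.
\end{enumerate}
Any element of $B$ can be added to $A$ by finitely many such steps.

The theory $T_\calG$ is in the language $\{<,P_0,\dots,P_n\}$ with constants for $K$. It says that a model $M$ is an admissible layered poset with two extension properties.
\begin{enumerate}
\item[(E1)] If $A\subseteq M$ is finite, then every layered poset $A\cup\{x\}$ with $x$ inner embeds into $M$ over $A$.
\item[(E2)] Let $A\subseteq M$ be a finite set of inner elements and let $y\in M$ be outer. Every layered poset $A\cup\{y,x\}$ with $x$ adjacent to $y$ has infinitely many embeddings into $M$ over $A\cup\{y\}$.
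\end{enumerate}
Admissibility is first-order because $K$ has finite components and, by sparseness, finitely many cycles of each length.

\begin{lemma}\label{consistency}
$T_\calG$ has a model containing $\Sigma(\calG)$.
\end{lemma}

\begin{proof}
The poset $\Sigma(\calG)$ is admissible, and so is the union of a chain of admissible posets. It therefore suffices to add one witness to an admissible $M$. Amalgamate $M$ with the finite extension by taking the transitive closure of the two orders. This changes neither factor. For (E1), the graph is unchanged. For (E2), also make $x$ comparable with every element other than $y$ on the level of $y$. Then the graph gains just one leaf. In both cases the result is admissible.
\end{proof}

\subsection{Types}

\begin{lemma}\label{embedding}
Let $M\models T_\calG$ be $\aleph_1$-saturated. Let $B$ be countable and admissible, and let $A\supseteq K$ be closed in $B$. Every embedding $A\to M$ over $K$ with closed image extends to an embedding $B\to M$ with closed image.
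\end{lemma}

\begin{proof}
Identify $A$ with its image. We may assume that $B=A\cup\{x\}$, with $x$ as in (a), (b) or (c). Case (a) follows from (E1) and saturation.

In case (b), let $y$ be the neighbor of $x$. By (E2) and saturation, $y$ has a neighbor $x'\in M\setminus A$ which is related to the inner elements of $A$ as $x$ is. Since $A$ is closed, $x'$ has no other neighbor in $A$. So we may send $x$ to $x'$.

In case (c), extend $A$ abstractly by a new path $y_1,\dots,y_k$, with $k\geq 2$, hanging from a vertex of $K$. Let $y_k$ have the same level as $x$ and the same relations to $A$. Let the other $y_i$ be incomparable with all inner elements. This extension is admissible, so by case (b) it embeds over $A$ with closed image. The image of $y_k$ is at distance $k$ from $A$. As $k$ can be arbitrarily large, saturation gives a copy of $x$ over $A$ with no path to $A$.
\end{proof}

By back-and-forth, $T_\calG$ is complete, and isomorphisms over $K$ between countable closed sets containing $K$ are elementary. By Lemma \ref{consistency}, $T_\calG$ has $\Sigma(\calG)$-$\SOP$, and hence $\SOP_{n+1}(\calG)$. From now on $\bbM\models T_\calG$.

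We need a finite form of this description of types. Let $J$ be a union of finitely many of the $K_G$, and let $\rho<\omega$. The \emph{hull} $H_{J,\rho}(a)$ of a tuple $a$ consists of $J$, the entries of $a$, and all paths of length at most $\rho$ between two of these elements. Two tuples have \emph{isomorphic hulls} if an isomorphism of layered posets between their hulls fixes $J$ and sends one tuple to the other. Constants outside $J$ are ignored here.

\begin{lemma}\label{locality}
For each formula $\theta(z)$ there are $J$ and $\rho$ such that tuples with isomorphic hulls $H_{J,\rho}$ agree on $\theta$. This remains true when $J$ is enlarged.
\end{lemma}

\begin{proof}
Given two paths of length at most $\rho$ with the same ends, each edge in their symmetric difference lies on a cycle of length at most $2\rho$. There are finitely many such cycles. So, for fixed $J$, $\rho$ and $|z|$, hulls have bounded size, and having isomorphic hulls is a definable relation. An isomorphism of hulls restricts to an isomorphism of the hulls for smaller $J$ and $\rho$.

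Suppose $a$ and $b$ have isomorphic hulls for all $J$ and $\rho$. By K\"onig's lemma, the unions of their hulls are isomorphic over $K$ by a map sending $a$ to $b$. These unions are closed, since contracting $K$ leaves a forest. So $a$ and $b$ have the same type. The lemma follows by compactness.
\end{proof}

\subsection{Closing cycles}

Fix a formula $\theta(x,y)$ with $|x|=|y|$, and take $J$ and $\rho$ for it as in Lemma \ref{locality}.

\begin{definition}\label{good pair}
Let $A,B\subseteq\bbM$ be finite sets containing $J$, let $a$ be a tuple from $A$ and $b$ a tuple from $B$, and put $C=A\cap B$. The pair $(A,B)$ is \emph{good} for $(a,b)$ if
\begin{enumerate}
\item[(i)] some isomorphism of layered posets $\sigma\colon A\to B$ fixes $C$ pointwise and sends $a$ to $b$;
\item[(ii)] no edge joins $A\setminus C$ to $B\setminus C$;
\item[(iii)] every cycle in $A\cup B$ lies in $J$;
\item[(iv)] $H_{J,\rho}(ab)\subseteq A\cup B$.
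\end{enumerate}
\end{definition}

\begin{lemma}\label{closing}
If $\models\theta(a,b)$ and some pair is good for $(a,b)$, then $\theta$ has an $(n+1)$-cycle.
\end{lemma}

\begin{proof}
Take copies $A_t$ of $A$, for $t\in\mathbb{Z}/(n+1)\mathbb{Z}$, which are disjoint over $C$. Let $D$ be their union. Order $A_t\cup A_{t+1}$ as a copy of $A\cup B$, using $\sigma$ to identify $B$ with $A_{t+1}$. By (i) these orders agree on their overlaps. Let $\prec$ be their union. Call two elements \emph{linked} if they lie in a common $A_t\cup A_{t+1}$.

\begin{claim}\label{no new relations}
If $z_0\prec z_1\prec\dots\prec z_k$ with $k\geq 1$, and $z_0,z_k$ are linked, then $z_0\prec z_k$.
\end{claim}

\begin{proof}[Proof of claim]
Take a counterexample with $k$ minimal. Each step raises the level, so $2\leq k\leq n$. Since $n+1\geq 4$, any three pairwise linked elements lie in a single $A_t\cup A_{t+1}$, where $\prec$ is transitive. So $k\geq 3$.

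By minimality, $z_0,\dots,z_k$ is a chordless cycle in the graph of linked pairs. Its length is at least $4$, so it avoids $C$ and meets each $A_t$ at most once. It therefore goes all the way around $\mathbb{Z}/(n+1)\mathbb{Z}$, and $k=n$. Thus $z_0\in P_0$ and $z_k\in P_n$. These elements lie outside $C$ in different copies of $A$, so by (ii) they are not adjacent. This means that $z_0\prec z_k$.
\end{proof}

Order $D$ by the transitive closure of $\prec$, and then put $x<y$ for all unlinked $x\in P_0$ and $y\in P_n$. By the claim, each $A_t\cup A_{t+1}$ is still a copy of $A\cup B$. By (ii), $\Gamma(D)$ is the union of the graphs $\Gamma(A_t)$.

By (iii), each component of $\Gamma(A\setminus C)$ is a tree. It sends at most one edge to $C$. Indeed, two edges with the same end in $C$ would give a cycle outside $J$. Two edges with different ends would give a path through $A\setminus C$ which forms such a cycle with its image under $\sigma$. So $\Gamma(D)$ consists of $\Gamma(C)$ and some trees, each attached by at most one edge. Hence every cycle of $D$ lies in $J$, and the sets $J$ and $A_t\cup A_{t+1}$ are closed in $D$.

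Adjoin to $D$ a new copy of $K\setminus J$, with no edges to $D$ and incomparable with all inner elements. The result is admissible. By Lemma \ref{embedding}, we may regard it as a closed subset of $\bbM$. Let $d_t$ be the copy of $a$ in $A_t$. The hull of $d_td_{t+1}$ lies in the closed set $A_t\cup A_{t+1}$, so by (iv) it is isomorphic to the hull of $ab$. Thus $\models\theta(d_t,d_{t+1})$ for all $t$.
\end{proof}

\section{Independent sets and strictness of the hierarchy}\label{strictness section}

For a sparse class $\calG$, define
\[
h_\calG(N)=\max\left\{1,\ \sup_{G\in\calG}\frac{\log\min(|G|,N)}{\girth(G)}\right\}.
\]
All of our separations come from the following theorem.

\begin{theorem}\label{independent sets}
Let $\calG$ be sparse, and let $\theta(x,y)$ be a formula with no $(n+1)$-cycle in $T_\calG$. There is a constant $c$ such that, for any tuples $a_1,\dots,a_N$, some $I\subseteq\{1,\dots,N\}$ satisfies
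\[
|I|\geq 2^{-c\,h_\calG(N)}N\qquad\text{and}\qquad\models\neg\theta(a_i,a_j)\ \text{ for all }i,j\in I.
\]
\end{theorem}

\subsection{Finding good pairs}

We first discard tuples until their neighborhoods contain no long cycles. The method is the random ball carving of Linial and Saks \cite{LS}, adapted so that all entries of a tuple survive together.

\begin{lemma}\label{carving}
For all $\ell,\rho\geq 1$ there are a constant $c$ and a finite union $J_0$ of the graphs $K_G$ with the following property. For any $\ell$-tuples $a_1,\dots,a_N$ there is a set $I$ of at least $2^{-c\,h_\calG(N)}N$ indices such that, if $Y$ is the set of vertices within distance $\rho$ of an outer entry of some $a_i$ with $i\in I$, then every cycle in $Y$ lies in $J_0$.
\end{lemma}

\begin{proof}
Put $L=\ell(2\rho+1)$ and $E=\ell(L+1)$. Let $J_0$ be the union of the $K_G$ with $\girth(G)<8E+8$. If an entry $x$ has a path to $K$, then all such paths enter $K$ at the same vertex $\bar x$. Every vertex of $K$ within distance $\rho$ of $x$ is then within distance $\rho$ of $\bar x$.

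Fix $G\in\calG$ of finite girth $g\geq 8E+8$. Let $W=\{w_1,\dots,w_m\}$ be the set of vertices $\bar x$ lying in $K_G$, and suppose it is nonempty. We have $m\leq\min(2|G|,\ell N)$. Put
\[
q=\lfloor g/4\rfloor,\qquad p=\min\{1/2,\ m^{-2/q}\}.
\]
Choose independent random integers $r_1,\dots,r_m\geq 0$ with $\Pr(r_j\geq k)=p^k$. Say that $j$ \emph{reaches} $w\in W$ if $\dist(w_j,w)\leq r_j+2\rho+1$, and \emph{captures} $w$ if $\dist(w_j,w)\leq r_j$. Let $W'$ be the set of $w\in W$ which are captured by the first index that reaches them.

Let $Q\subseteq W$ have size at most $\ell$, and reveal the $r_j$ in order. The event that $j$ reaches some previously unreached point of $Q$ has the form $r_j\geq k_0$. Each such point is reached without being captured for at most $2\rho+1$ values of $r_j$. So for one of the values $k_0,\dots,k_0+L$, every newly reached point of $Q$ is captured. Given the event, this value has probability at least $(1-p)p^L\geq p^{L+1}$. The event occurs at most $\ell$ times, and every point is eventually reached. Hence $\Pr(Q\subseteq W')\geq p^E$.

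Now replace $W'$ by the empty set if some $r_j\geq q$. This happens with probability at most $mp^q\leq p^{q/2}\leq p^{E+1}$. So we still have
\[
\Pr(Q\subseteq W')\geq p^E/2\geq 2^{-c'h_\calG(N)},
\]
where $c'$ depends only on $\ell$ and $\rho$. The last inequality holds because $\log(1/p)\leq 1+16(\log m)/g$.

Points of $W'$ which are first reached by different indices are at distance more than $2\rho+1$. So their $\rho$-balls in $K_G$ are disjoint, with no edges between them. The $\rho$-balls around the points first reached by $j$ lie in a ball of radius $q-1+\rho$ around $w_j$. This ball induces a tree, as $2(q-1+\rho)+1<g$. So the $\rho$-neighborhood of $W'$ in $K_G$ induces a forest.

Do this independently for each such $G$. Discard $i$ if $a_i$ has an entry $x$ with $\bar x\in W\setminus W'$ for one of these graphs. Each tuple involves at most $\ell$ graphs, so it survives with probability at least $2^{-\ell c'h_\calG(N)}$. Choose an outcome with at least the expected number of survivors. Every cycle of $\bbM$ lies in some $K_G$, so this outcome is as required.
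\end{proof}

\begin{lemma}\label{many good pairs}
For each formula $\theta(x,y)$ with $|x|=|y|$, there are $J$ and $\rho$ as in Lemma \ref{locality} and a constant $c$ with the following property. For any tuples $a_1,\dots,a_N$ there are a set $I$ of at least $2^{-c\,h_\calG(N)}N$ indices, and sets $A_i$ for $i\in I$, such that $(A_i,A_j)$ is good for $(a_i,a_j)$ for all $i,j\in I$. The sets $A_i$ have enumerations of a length depending only on $\theta$, and the isomorphisms in (i) match these enumerations.
\end{lemma}

\begin{proof}
Take $J$ and $\rho\geq 1$ from Lemma \ref{locality}. Apply Lemma \ref{carving} with $\ell=|x|$ to get $J_0$, $I$ and $Y$, and enlarge $J$ to contain $J_0$.

Contracting $J$ to a point turns $Y\cup J$ into a forest. Root each of its trees, taking $J$ as the root of the tree that contains it. Let $\pi(z)$ be the neighbor of $z$ in the direction of the root. Put $\pi(z)=z$ if $z$ is a root, lies in $J$, or is inner. Every edge of $Y\cup J$ not contained in $J$ has the form $\{z,\pi(z)\}$. Every path in $Y\cup J$ of length at most $\rho$ from $z$ to $z'$ consists of vertices of $J$ and vertices $\pi^k(z)$, $\pi^k(z')$ with $k\leq\rho$.

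For $i\in I$, let $a_i^+$ list, in a fixed way, the elements of $J$ and the elements $\pi^k(z)$, where $z$ is an entry of $a_i$ and $0\leq k\leq\rho+1$. Let $A_i$ consist of $J$ and those of these elements with $k\leq\rho$. Conditions (iii) and (iv) hold for all pairs.

The tuples $a_i^+$ have a length $m$ depending only on $\theta$. Losing a constant factor in $|I|$, we may assume that they have the same quantifier-free type in the language of layered posets. Color their entries independently and uniformly with the colors $1,\dots,m$, one color for each element. Keep $i$ if the color of each entry of $a_i^+$ is the first position at which it occurs in $a_i^+$. This has probability at least $m^{-m}$, so some coloring loses only a constant factor.

An element common to two remaining tuples $a_i^+$ and $a_j^+$ now occurs in the same positions in both. This gives (i). For (ii), suppose an edge joins $z\in A_i\setminus A_j$ to $z'\in A_j\setminus A_i$. By symmetry we may assume $z'=\pi(z)$, so $z'$ occurs in $a_i^+$. It occurs there in the same positions as in $a_j^+$. Since $z'\in A_j$, we get $z'\in A_i$, a contradiction.
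\end{proof}

Theorem \ref{independent sets} follows at once from Lemmas \ref{closing} and \ref{many good pairs}.

\subsection{Strictness}

\begin{proof}[Proof of Theorem \ref{real hierarchy}(4)]
Write $r=n+\beta$ with $0\leq\beta<1$, and let $T=T_{\calG_\beta}$. Then $T$ has $\SOP^*_r$. Suppose it also has $\SOP^*_{n+\gamma}$, where $\beta<\gamma\leq 1$. Take $R$ and $S$ from Lemma \ref{relational form}. The formula $R\wedge S$ has no $(n+1)$-cycle, and it holds along the edges of each $G\in\calG_\gamma$. The definition of $\calG_\beta$ gives $h_{\calG_\beta}(N)\leq(\log N)^\beta$ for $N\geq 2$. So by Theorem \ref{independent sets}, each $G\in\calG_\gamma$ on $N\geq 2$ vertices has an independent set of size at least
\begin{equation}\label{lower bound}
2^{-c(\log N)^\beta}N.
\end{equation}

We contradict this by the argument of Erd\H{o}s \cite{Erd}. For large $N$, put $g=\lceil(\log N)^{1-\gamma}\rceil$ and $d=N^{1/(2g)}$, so that $\log d\geq(\log N)^\gamma/4$. Take a random graph on $2N$ vertices with edge probability $p=d/(2N)$. Its expected number of cycles of length at most $g$ is at most $gd^g=g\sqrt N$. For $t=\lceil 3\ln(2N)/p\rceil+1$, the probability that it has an independent set of size $t$ is at most
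\[
\left(2Ne^{-p(t-1)/2}\right)^t\leq(2N)^{-t/2}.
\]
So we may choose such a graph with no independent set of size $t$, and delete $N$ vertices which meet all cycles of length at most $g$. With any ordering, what remains belongs to $\calG_\gamma$. It has $N$ vertices, and its independent sets have size
\[
O\left(2^{-(\log N)^\gamma/4}\,N\log N\right).
\]
As $\gamma>\beta\geq 0$, this contradicts \eqref{lower bound} for large $N$.
\end{proof}

The same gluing argument compares our hierarchy with that of \cite{Mut25}.

\begin{proposition}\label{not circles}
For sparse $\calG$, the theory $T_\calG$ is $\NSOP_s$ for every real $s>n$. Consequently, if $r$ is not an integer, then $\SOP^*_r$ is not equivalent to $\SOP_s$ for any real $s\geq 3$.
\end{proposition}

\begin{proof}
Let $\theta$ have an infinite chain, and apply Lemma \ref{many good pairs} to $N$ of its terms. Sparseness gives $h_\calG(N)=o(\log N)$, so $|I|$ tends to infinity with $N$. By Ramsey's theorem there are $i<j<k$ in $I$ such that the enumerated pairs $A_iA_j$, $A_iA_k$ and $A_jA_k$ are isomorphic. In particular they have the same intersection $C$.

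Let $F\subseteq\mathbb{R}/s\mathbb{Z}$ be finite. Repeat the proof of Lemma \ref{closing} with copies of $A_i$ indexed by $F$, ordering the copies at $t$ and $t+\delta$ like $A_iA_j$ whenever $0<\delta\leq 1$. Only Claim \ref{no new relations} needs checking. Since $s>3$, three points which are pairwise within distance $1$ lie on an arc of length at most $1$. The corresponding copies are ordered like $A_iA_jA_k$, so $\prec$ is transitive on them. Interval graphs have no chordless cycles of length at least $4$. So such a cycle of linked elements winds around the circle, and has length at least $s>n$. The rest of the proof is unchanged. By compactness, $\theta$ has a family indexed by all of $\mathbb{R}/s\mathbb{Z}$.

Finally, let $r=n+\beta$ with $0<\beta<1$. If $s>n$, then $T_{\calG_\beta}$ has $\SOP^*_r$ but not $\SOP_s$. If $s\leq n$, then $T_{\calG_0}$ has $\SOP_s$ but not $\SOP^*_r$.
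\end{proof}

\section{Poset definable properties between $\SOP_n$ and $\SOP_{n+1}$}\label{poset section}

\begin{theorem}\label{poset theorem}
For each $n\geq 3$ there are poset definable properties $Q_X$, for $X\subseteq\omega$, each strictly stronger than $\SOP_n$ and strictly weaker than $\SOP_{n+1}$, such that
\[
Q_X\text{ implies }Q_{X'}\quad\text{if and only if}\quad X'\setminus X\text{ is finite.}
\]
\end{theorem}

We will use the posets $\Sigma(\calG)$. The new difficulty is that a poset prescribes the non-edges of a graph as well as its edges. For $\SOP_{n+1}$ to imply $\Sigma(\calG)$-$\SOP$, we need graphs which can be described using a linear order alone.

Call an ordered graph a \emph{rectangle graph} if each vertex $v$ can be given a point $p_v$ and a closed axis-parallel rectangle $B_v$ in $\mathbb{Q}^2$, with rational corners, so that $u<v$ are adjacent exactly when $p_u\in B_v$. Monotone paths are rectangle graphs.

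\begin{lemma}\label{rectangles from SOP}
If $\calB$ is a class of rectangle graphs, then $\SOP_{n+1}$ implies $\Sigma(\calB)$-$\SOP$.
\end{lemma}

\begin{proof}
Let $\psi$ witness $\SOP_{n+1}$ with a chain $(c_q)_{q\in\mathbb{Q}}$. Replacing $\psi$ by $\bigwedge_{k=1}^{n+1}\psi^k$, we may assume that it has no cycles of length at most $n+1$. Then for $1\leq k\leq n$ we have $\models\psi^k(c_q,c_{q'})$ if and only if $q<q'$.

Number the graphs in $\calB$. Code a vertex $v$ by the tuple $e_v$ of the eight terms $c_q$ whose indices are the number of its graph, its position in that graph, and the coordinates of $p_v$ and $B_v$. Since $\psi$ orders the chain, there is a formula $\chi$ such that $\chi(e_u,e_v)$ holds exactly when $u<v$ are adjacent vertices of the same graph.

For arbitrary tuples $e=(z,w,\dots)$ and $e'=(z',w',\dots)$ of this shape, and $0\leq i<j\leq n$, put $(i,e)<(j,e')$ if
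\[
\big(z=z'\wedge\psi^{j-i}(w,w')\big)\quad\text{or}\quad\big((i,j)=(0,n)\wedge\neg\chi(e',e)\big).
\]
The first alternative defines a partial order, and the second only adds comparabilities from bottom to top. So this is an interpretable poset, and $(i,v)\mapsto(i,e_v)$ embeds $\Sigma(\calB)$ into it.
\end{proof}

Incidence graphs of points and rectangles can have large average degree and no $4$-cycles \cite{BCSTT}, and even large girth \cite{TZ}. We give a version of that construction with control on the ordering. We write an edge as $(u,v)$ with $u<v$.

\begin{lemma}\label{dense rectangles}
For all $g$ and $d\geq 2$ there is a rectangle graph $G$ of girth at least $g$, with at least $d|G|/4$ edges, such that
\begin{enumerate}
\item[$(*)$] if $(u,v)$, $(u,v')$ and $(u',v')$ are edges with $u<u'$ and $v<v'$, then $v<u'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be large, and order $\{1,\dots,D\}^d$ lexicographically. A \emph{point} is a pair $(x,y)$ of such strings. For $1\leq i\leq d$, a \emph{cell of scale $i$} is the set of points with prescribed digits $x_1,\dots,x_i$ and $y_1,\dots,y_{d+1-i}$. Cells are rectangles, and there are $m=dD^{d+1}$ of them. Choose $m$ points independently and uniformly, and consider their incidence graph with the cells.

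A cycle of length $2k$ gives $k$ chosen points and $k$ scales, not all equal, such that cyclically consecutive points share a cell of the corresponding scale. This imposes $k(d+1)$ equations between digits. One equation is redundant for each digit position prescribed by all $k$ scales, and there are at most $d$ such positions. So the expected number of these cycles is at most
\[
(md)^kD^{\,d-k(d+1)}=d^{2k}D^d=o(m)\qquad\text{as }D\to\infty.
\]
Call two chosen points a \emph{bad pair} if they share a cell of some scale $i<d$ and also agree in the digit $x_{i+1}$. The expected number of bad pairs is at most $m^2dD^{-d-2}=o(m)$. So for some outcome we can delete at most $m/2$ points and destroy all bad pairs and all cycles of length less than $g$. Let $G$ be the incidence graph of the remaining points with all the cells. It has at most $2m$ vertices and at least $dm/2$ edges.

Order $G$ by the string $x$, using for a cell its largest value of $x$. In a tie, put points before cells, and cells of larger scale first. Every edge then goes from a point up to a cell. Giving each point a distant dummy rectangle, and each cell a dummy point outside all rectangles, shows that $G$ is a rectangle graph.

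In the situation of $(*)$, let $v$ and $v'$ have scales $i$ and $i'$. Both contain $u$ and $v<v'$, so $i>i'$. The points $u<u'$ of $v'$ are not a bad pair, so the digit $x_{i'+1}$ is larger in $u'$ than in $u$. As $v$ prescribes $x_1,\dots,x_{i'+1}$, we get $v<u'$.
\end{proof}

These graphs are bipartite, so they have large independent sets. We therefore apply Theorem \ref{independent sets} to a graph on their edges. This device is due to Alon and Pudl\'ak \cite{AP}, and was used for rectangles by Tomon \cite{Tom}.

\begin{lemma}\label{edge bound}
Let $\calG$ be sparse, and suppose $T_\calG$ has $\SOP_{n+1}(\calB)$. There is a constant $c$ such that, if $G\in\calB$ satisfies $(*)$ and has $N\geq 1$ edges, then
\[
N\leq 2^{c\,h_\calG(N)}\cdot 2|G|.
\]
\end{lemma}

\begin{proof}
Take $R$, $S$ and $(a_v)_{v\in G}$ from Lemma \ref{relational form}, and let
\[
\theta(xy,x'y')=S(x,y')\wedge R(y,y')\wedge R(y,x').
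\]
An $(n+1)$-cycle $x_0y_0,\dots,x_ny_n$ for $\theta$ would give $S(x_0,y_1)$ and the $R$-walk $y_1,\dots,y_n,x_0$ of $n$ steps. So $\theta$ has none. Apply Theorem \ref{independent sets} to the tuples $a_ua_v$, indexed by the edges $(u,v)$ of $G$. It suffices to show that the resulting set $I$ of edges has size at most $2|G|$.

For each vertex $u$, mark the edge $(u,v)\in I$ with $v$ least, if there is one. For each vertex $v$, mark the edge $(u,v)\in I$ with $u$ greatest. If $|I|>2|G|$, then some $(u,v')\in I$ is unmarked. So there are $(u,v),(u',v')\in I$ with $v<v'$ and $u<u'$. By $(*)$ we have $v<u'$. Hence $\models\theta(a_ua_v,a_{u'}a_{v'})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poset theorem}]
Use Lemma \ref{dense rectangles} to choose rectangle graphs $G_0,G_1,\dots$ satisfying $(*)$, where $G_k$ has $N_k$ edges. Writing $h_k=\max(\{1\}\cup\{\log|G_j|:j<k\})$, we arrange that
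\[
\girth(G_k)\geq\max(\{k\}\cup\{\log N_j:j<k\}),\qquad N_k>2^{kh_k}\cdot 2|G_k|.
\]
For $X\subseteq\omega$, let $\calB_X$ consist of the monotone paths and the $G_k$ with $k\in X$. This class is sparse. Let $Q'_X$ be $\Sigma(\calB_X)$-$\SOP$. By Lemma \ref{rectangles from SOP} and Proposition \ref{endpoints},
\[
\SOP_{n+1}\Rightarrow Q'_X\Rightarrow\SOP_{n+1}(\calB_X)\Rightarrow\SOP_n.
\]

Suppose $X'\setminus X$ is finite, and $\Sigma(\calB_X)$ embeds into an interpretable poset $P$. It then embeds, preserving levels, into the layered poset $\{0,\dots,n\}\times P$, where $(i,p)<(j,p')$ means $i<j$ and $p<p'$. Adjoin the finitely many posets $\Sigma(G_k)$ with $k\in X'\setminus X$, placing the bottom level of each summand below the top level of every other. The result is interpretable and contains $\Sigma(\calB_{X'})$. So $Q'_X$ implies $Q'_{X'}$.

Suppose $X'\setminus X$ is infinite. For $k\notin X$ we have $h_{\calB_X}(N_k)\leq h_k$. Indeed, the graphs $G_j$ with $j<k$ contribute at most $\log|G_j|$, and those with $j>k$ contribute at most $1$. If $T_{\calB_X}$ had $Q'_{X'}$, then Lemma \ref{edge bound} would give a constant $c$ with $N_k\leq 2^{ch_k}\cdot 2|G_k|$ for all $k\in X'\setminus X$. This fails for $k\geq c$. So $T_{\calB_X}$ has $Q'_X$ but not $Q'_{X'}$.

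It follows that if $X$ is infinite and coinfinite, then $Q'_X$ lies strictly between $Q'_\emptyset$ and $Q'_\omega$, and hence strictly between $\SOP_n$ and $\SOP_{n+1}$. So we may take $Q_X=Q'_{\widehat X}$, where $\widehat X=\{3k:k\in X\}\cup\{3k+1:k<\omega\}$.
\end{proof}

\begin{corollary}
There are continuum many pairwise incomparable poset definable properties between $\SOP_n$ and $\SOP_{n+1}$. There is also a strictly increasing hierarchy of poset definable properties, indexed by the reals $r\geq 3$, which agrees with $\SOP_n$ at the integers.
\end{corollary}

\begin{proof}
For the first statement, use an almost disjoint family of size continuum. For the second, enumerate the rationals in $(0,1)$ as $(q_k)_{k<\omega}$. For $0<\beta<1$, assign to $n+\beta$ the property $Q_X$ with $X=\{k:q_k<\beta\}$.
\end{proof}

\section{Open Questions}\label{questions}

By Proposition \ref{not circles}, our theories do not separate Mutchnik's properties from Shelah's. The following questions from \cite{Mut25} and \cite{DM} therefore remain.

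\begin{question}
Let $s>3$ be a non-integer. Is $\SOP_s$ equivalent to $\SOP_{\lceil s\rceil}$? Is it straightly definable?
\end{question}

The theories $T_\calG$ contain connected graphs of infinite diameter, so they are not countably categorical.

\begin{question}
Is the hierarchy $\SOP^*_r$ strict among countably categorical theories?
\end{question}

Finally, our poset definable hierarchy depends on a choice of the graphs $G_k$, while Definition \ref{star definition} involves no such choice.

\begin{question}
Is $\SOP^*_r$ poset definable when $r$ is not an integer?
\end{question}

\end{document}
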